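\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bc}{\mathbf{c}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Card}{Card}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title{\bf Metric entropy for functions of bounded $\Psi$-variation:\\ arbitrary targets, the critical scale and the exact order}
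\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We estimate from both sides the $\ve$-entropy in $\bL^1$ of the functions on $[0,L]$ with $\Psi$-total variation at most $V$. The target is any totally bounded metric space, $\Psi$ need not be convex, and the constants are absolute. For doubling targets, the ratio $512$ between the scales in the upper and lower bounds of Capuani, Dutta and Nguyen is reduced to $1+\delta$. For a Euclidean ball in $\R^d$ and a regular convex $\Psi$ we remove the loss of scale altogether. Up to an additive logarithm, the entropy has exact order $V/(\gamma^{\beta}\Psi(r))$, where $r=\sqrt{2+2/d}\;\ve/L$ and $\gamma=r\Psi'(r)/\Psi(r)$. The exponent is $\beta=2$ if $d=1$ and $\beta=1$ if $d\geq2$.
\end{abstract}

\section{Introduction}
Metric entropy, which goes back to Kolmogorov and Tikhomirov \cite{KT}, counts the bits required to specify an element of a compact set with a prescribed accuracy.

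\begin{definition}
Let $K$ be a totally bounded subset of a metric space $X$. The $\ve$-entropy $\cH_\ve(K|X)$ is the binary logarithm of the least number of closed balls of $X$ of radius $\ve$ that cover $K$.
\end{definition}

For real functions of bounded variation this quantity was studied in \cite{Cl,BS,BKP} and, in several variables, in \cite{DN}. Such estimates measure the compactness of solution sets of conservation laws \cite{DG,AGN}. When the flux is degenerate, the available regularity \cite{Ma} is a bound on a generalized variation
\[
TV^\Psi(f,[0,L])=\sup_{0=t_0<\dots<t_N=L}\ \sum_{i=1}^{N}\Psi\big(\rho(f(t_{i-1}),f(t_i))\big),
\]
where $\Psi$ may vanish to infinite order at the origin. This led Capuani, Dutta and Nguyen \cite{CDN} to the class $\cF^\Psi_{[L,V]}$ of functions from $[0,L]$ to a totally bounded space $(E,\rho)$ with $TV^\Psi(f,[0,L])\le V$. Its $\ve$-entropy depends on $\ve$ and $L$ only through $h=\ve/L$, and we write
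\[
\cE(h):=\cH_{Lh}\Big(\cF^\Psi_{[L,V]}\,\Big|\,\bL^1([0,L],E)\Big),\qquad \bH_h:=\cH_h(E|E).
\]
For convex $\Psi$ and small $h$, Theorem 3.1 of \cite{CDN} reads
\begin{equation}\label{old}
\frac{\mathbf p V}{2\log_2 7\cdot\Psi(256h)}+\mathbf K_{258h}\ \le\ \cE(h)\ \le\ [3\bd+\log_2(5e)]\,\frac{2V}{\Psi(h/2)}+\bH_{h/4}.
\end{equation}
Here $\bd$ and $\mathbf p$ are the doubling and packing dimensions of $E$, and $\mathbf K$ is the logarithm of its packing number. We know of no later improvement of (\ref{old}).

Two things keep (\ref{old}) from determining the entropy. The first concerns $E$: the upper bound is void if $E$ is not doubling, and $\mathbf p=0$ as soon as $E$ has an isolated point. The second concerns $\Psi$. If $\Psi(s)=e^{-1/s}$ near $0$, the two sides behave like $e^{1/(256h)}$ and $e^{2/h}$, even for real functions. The present paper addresses both points.

\begin{itemize}
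\item Theorem \ref{T1} bounds $\cE(h)$ from both sides by one expression in the entropies of subsets of $E$, up to absolute factors in its value and in its scales. It holds for every $E$, every nondecreasing $\Psi$ and every $h>0$. The admissible dilations of $\Psi$ are determined exactly (Proposition \ref{opt}).
\item Theorem \ref{T2} shows that in a doubling space no dilation of $\Psi$ is needed and the loss in $h$ is only $1\pm\delta$. For convex $\Psi$, which is the setting of (\ref{old}), the leading term is
\[
\frac{V}{\Psi(\bj(h))}\,\log_2\frac{2\bj(h)}{h},
\]
where $\bj$ is a modulus of Jung type attached to $E$.
\item Theorem \ref{T3} gives the exact order, with no loss in $h$, for Euclidean balls and regular $\Psi$. In the example above, as $h\to0$,
\[
\cE(h)\asymp Vh^2\exp\Big(\frac1{2h}\Big)\quad(d=1),\qquad
\cE(h)\asymp Vh\exp\Big(\frac1h\sqrt{\frac{d}{2d+2}}\Big)\quad(d\ge2).
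\]
\end{itemize}

As in \cite{CDN}, the upper estimates start from an adaptive partition, an idea going back to \cite{BS}, and then encode successive jumps. The lower estimates use the Gilbert--Varshamov argument and the converse argument of rate distortion theory \cite{Sh}. Theorem \ref{T3} needs a different upper estimate, since far less than one bit per jump is available. There we add a rapidly oscillating correction to a coarse approximation. This uses the known fact that the convex hull of few sign vectors can contain a large cube (see \cite{LPRT}); we prove the version needed by the fourth moment method \cite{Be}.

Section 2 contains the geometric and coding lemmas. Section 3.1 states and proves the main results, and Section 3.2 applies them to scalar conservation laws.

\section{Notations and preliminaries}
Throughout, $(E,\rho)$ is totally bounded and has at least two points, and $V>0$. We use the following conventions.
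\begin{itemize}
\item A \emph{gauge} is a nondecreasing $\Psi:[0,\infty)\to[0,\infty)$ vanishing exactly at $0$.
\item Until Section 3.2 we take $L=1$ and write $\cF=\cF^\Psi_{[1,V]}$.
\item $\rho_{\bL^1}(f,g)=\int_0^1\rho(f(t),g(t))\,dt$, and $\overline B(x,r)$ is a closed ball.
\item A set is \emph{$\eta$-separated} if its mutual distances exceed $\eta$. Such a set $B$ satisfies $\cH_{\eta/2}(B|E)=\log_2\Card B$. If it is maximal in $A$, the balls $\overline B(x,\eta)$, $x\in B$, cover $A$.
\item $C$ is a positive constant which may change from line to line.
\end{itemize}

\subsection{Doubling dimension, mean radius and Jung's theorem}
The doubling dimension $\bd$ is the least integer such that every open ball is covered by $2^{\bd}$ open balls of half its radius. If it exists, then $\bd\geq1$, and iteration gives, for $0<r\le R$:
\begin{equation}\label{dbl}
\text{a set of diameter $\le R$ splits into at most $(4R/r)^{\bd}$ sets of diameter $<r$.}
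\end{equation}
The $\bL^1$-distance is an average, so the relevant size of a set is the following variant of the rendezvous value of Gross \cite{Gr}.

\begin{definition}
The mean radius of a nonempty set $A\subseteq E$ is
\[
\rad A=\sup_\mu\ \inf_{y\in E}\int\rho(x,y)\,d\mu(x),
\]
where $\mu$ runs over the finitely supported probability measures on $A$. Let $\cA_h$ be the family of finite sets $A\subseteq E$ with $\rad A>h$. For $0<h<\rad E$, put $\bj(h)=\inf_{A\in\cA_h}\diam A$.
\end{definition}

One has $\frac12\diam A\le\rad A\le\diam A$, and hence $\bj(h)\ge h$. A subset of a ball of radius $h$ has mean radius at most $h$, so $\cH_h(A|E)\ge1$ whenever $\rad A>h$.

Put $\lambda_d=\sqrt{2+2/d}$. Jung's theorem \cite{Ju} says that a set of diameter $D$ in Euclidean $\R^d$ lies in a closed ball of radius $D/\lambda_d$ centered in its closed convex hull. Conversely, let $X$ be uniformly distributed on the vertices of a regular simplex with center $0$ and circumradius $R$. The edges have length $\lambda_dR$, and
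\begin{equation}\label{simplex}
\mathbb E|X-y|\ \ge\ \mathbb E\,(X-y)\cdot X/R\ =\ R\qquad\text{for all }y\in\R^d.
\end{equation}
Therefore
\begin{equation}\label{jE}
\bj(h)=\lambda_dh\qquad\text{if }E=\overline B(0,M)\subset\R^d\text{ and }0<h<M.
\end{equation}
We also need to know that centers move linearly with the radius. A related stability result for Jung's theorem is \cite[Theorem 5]{FMN}.

\begin{lemma}\label{jung}
Let $0<h<h'$, and let $A\subseteq\overline B(y,h')\subset\R^d$ be nonempty with $\diam A\le\lambda_dh$. Then $A\subseteq\overline B(y',h)$ for some $y'$ with $|y-y'|\le d\,(h'-h)$.
\end{lemma}

\begin{proof}
We may take $A$ compact. Increasing $h$ slightly and passing to the limit, we may also assume $\diam A<\lambda_dh$. By Jung's theorem, the convex function $\varphi(z)=\max_{x\in A}|z-x|$ then takes values below $h$. Let $y'$ be the point of $\{\varphi\le h\}$ nearest to $y$, and suppose $y'\ne y$. Then $\varphi(y')=h$, and $y-y'$ lies in the cone generated by $\partial\varphi(y')$. Carath\'eodory's theorem for cones gives
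\[
y-y'=\sum_{i=1}^dt_iu_i,\qquad t_i\ge0,\quad u_i=\frac{y'-x_i}h,\quad x_i\in A,\quad|u_i|=1 .
\]
Since $|x_i-x_k|\le\lambda_dh$, we have $u_i\cdot u_k\ge-1/d$. With $t=\sum t_i$ this yields
\[
|y-y'|^2\ge\Big(1+\frac1d\Big)\sum t_i^2-\frac{t^2}d\ge\frac{t^2}{d^2}.
\]
Moreover $(y-y')\cdot u_i=(y-x_i)\cdot u_i-h\le h'-h$. Hence $|y-y'|^2\le t(h'-h)\le d\,|y-y'|\,(h'-h)$.
\end{proof}

\subsection{Functions of bounded generalized variation and step functions}

\begin{lemma}\label{part}
Let $f\in\cF$ and $h>0$. There is a partition of $[0,1]$ into consecutive intervals $I_0,\dots,I_n$, possibly singletons, with $\rad f(I_i)\le h$ and the following property. For any points $x_i\in f(I_i)$ there are finite sets $A_i\ni x_{i-1},x_i$, $1\le i\le n$, with $\rad A_i>h$, whose diameters $D_i$ satisfy
\begin{equation}\label{Di}
D_i>h,\qquad\Psi(D_i)\le V,\qquad\sum_{i=1}^n\Psi(D_i)\le2V .
\end{equation}
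The same statement holds with $\diam$ in place of $\rad$.
\end{lemma}

\begin{proof}
Each point has one-sided punctured neighborhoods on which $f$ oscillates by at most $h$. Otherwise there would be infinitely many disjoint intervals with increments larger than $h$. By compactness, some finite partition satisfies $\rad f(I_i)\le\diam f(I_i)\le h$.

Among the partitions with $\rad f(I_i)\le h$, take one with the fewest intervals. Then $\rad f(I_{i-1}\cup I_i)>h$, so $A_i$ can be chosen inside $f(I_{i-1}\cup I_i)$. The number $D_i$ is an increment of $f$ within $I_{i-1}\cup I_i$. These intervals are disjoint for indices of equal parity, which gives (\ref{Di}). The proof for $\diam$ is identical.
\end{proof}

In particular, on any interval $I$ the function $f$ is a uniform limit of step functions with values in $f(I)$. Thus it is measurable, and
\begin{equation}\label{median}
\inf_{y\in E}\int_I\rho(f(t),y)\,dt\le|I|\,\rad f(I).
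\end{equation}
Given a finite set $Z\subseteq E$ and $\eta>0$, we assign to a jump from $z\in Z$ to $z'\in Z$ the cost
\[
\bc(z,z')=\log_2\Card\big(Z\cap\overline B(z,\rho(z,z'))\big)+\log_2\Big(2+\frac{\rho(z,z')}\eta\Big)\ \ge\ 1 .
\]

\begin{lemma}\label{code}
Let $Q\geq0$. Let $\mathcal S$ be the set of step functions whose successive values $z_0,\dots,z_n\in Z$, with $n$ arbitrary, satisfy $\sum_i\bc(z_{i-1},z_i)\le Q$. Then $\cH_\eta(\mathcal S|\bL^1)\le\log_2\Card Z+6Q$.
\end{lemma}

\begin{proof}
If $Q<1$, only constants occur. Assume $Q\ge1$.

{\bf 1.} Fix $z$ and list $Z$ by increasing distance from $z$. The $k$-th point $z'$ has $2^{\bc(z,z')}\ge2k$, so $\sum_{z'}4^{-\bc(z,z')}\le\pi^2/24<1/2$. The number of admissible sequences of values is thus at most $\Card Z\cdot4^Q\sum_{n\ge0}2^{-n}\le\Card Z\cdot2^{3Q}$.

{\bf 2.} Fix such a sequence with $n\geq1$, and put $\ell_i=\rho(z_{i-1},z_i)$ and $m_i=\lfloor\ell_i/\eta\rfloor+1$. Divide $[0,1]$ into $n$ equal cells. For each of the jump times $t_1\le\dots\le t_n$, record the cell containing $t_i$, and which of its $m_i$ equal parts contains $t_i$. The cells form a nondecreasing sequence, so there are at most $4^n\prod m_i\le2^{3Q}$ records.

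Let $g,g'$ have the same record, with jump times $t_i,t_i'$. For almost every $t$, the triangle inequality bounds $\rho(g(t),g'(t))$ by the sum of those $\ell_i$ for which $t$ lies between $t_i$ and $t_i'$. Hence $\rho_{\bL^1}(g,g')\le\sum\ell_i/(nm_i)\le\eta$.
\end{proof}

\section{The $\ve$-entropy of $BV^\Psi$ classes}
\subsection{Main results}
For $h,\kappa>0$ and $A\in\cA_h$, define
\[
w_h(A)=\cH_h(A|E)+\log_2\frac{\diam A}h,\qquad
S_\kappa(h)=\sup_{A\in\cA_h}\Big\lfloor\frac V{\Psi(\kappa\diam A)}\Big\rfloor\,w_h(A),
\]
with $\sup\emptyset=0$, and set
\[
\Theta_\kappa(h)=\bH_h+S_\kappa(h).
\]
For $\kappa=1$, the integer part is the number of jumps that a function can afford inside $A$. The two terms of $w_h(A)\geq1$ account for the destination and the time of a jump. The quantity $\Theta_\kappa(h)$ is finite and nonincreasing in $h$ and $\kappa$.

\begin{theorem}\label{T1}
For every totally bounded $E$, every gauge $\Psi$, and all $h>0$ and $0<\kappa<1/2$,
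\begin{equation}\label{m1}
\frac1{13}\,\Theta_1(16h)\ \le\ \cE(h)\ \le\ 48\,\Theta_\kappa\Big(\frac{1-2\kappa}8\,h\Big).
\end{equation}
\end{theorem}

For $\kappa=1/4$ the right side is $48\,\Theta_{1/4}(h/16)$. If $\Psi(4s)\le K\Psi(s)$ for all $s$ and $V\ge\Psi(\diam E)$, this is at most $96K\,\Theta_1(h/16)$.

\begin{theorem}\label{T2}
Let $E$ have doubling dimension $\bd$, and let $0<h<\rad E$ and $0<\delta\le1/2$. The following hold with an absolute constant $C$.

\noindent{\rm(i)} For every gauge $\Psi$,
\[
\cE((1+\delta)h)\le C\,\bd\log_2\frac1\delta\cdot\Theta_1(h),\qquad
\cE((1-\delta)h)\ge\frac{\delta^2}{C\,\bd}\,\Theta_1(h).
\]
{\rm(ii)} If $\Psi$ is convex and $\bj=\bj(h)$, then
\begin{align}
\cE((1+\delta)h)&\le\frac{CV}{\Psi(\bj)}\Big(\bd\log_2\frac1\delta+\log_2\frac\bj h\Big)+\bH_{\delta h/6},\label{m2}\\
\cE((1-\delta)h)&\ge\frac{\delta^2V}{C\,\Psi(\bj)}\log_2\frac{2\bj}h\qquad\text{provided }V>\Psi(\bj).\label{m3}
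\end{align}
\end{theorem}

\begin{theorem}\label{T3}
Let $E=\overline B(0,M)$ in Euclidean $\R^d$, let $0<h\le M/2$, and put $r=\lambda_dh$. Let $\Psi$ be a convex gauge such that, for some $\gamma,K\ge1$,
\begin{equation}\label{reg}
\frac\gamma K\le\frac{s\Psi'(s)}{\Psi(s)}\le K\gamma\qquad\text{for a.e.\ $s$ with }|\ln(s/r)|\le\gamma^{-1/2}.
\end{equation}
Set $\beta=2$ if $d=1$ and $\beta=1$ if $d\ge2$. Then, with $C$ depending only on $d$ and $K$,
\begin{equation}\label{m4}
\frac1C\cdot\frac V{\gamma^\beta\,\Psi(r)}\ \le\ \cE(h)\ \le\ C\Big(\frac V{\gamma^\beta\,\Psi(r)}+\log_2\frac{\gamma M}h\Big).
\end{equation}
\end{theorem}

The gauge $e^{-1/s}$ satisfies (\ref{reg}) for small $h$, with $\gamma=1/r$ and $K=e$. This gives the formulas in the introduction. The gauge $s^\gamma$ satisfies (\ref{reg}) with $K=1$. Its entropy is therefore of order $V\gamma^{-\beta}(\lambda_dh)^{-\gamma}$ as $h\to0$, with constants independent of $\gamma\geq1$. Taking $d=1$ and $\gamma=1/\delta$ shows that the factor $\delta^2$ in Theorem \ref{T2} is optimal.

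\begin{remark}\rm
Both leading terms of (\ref{old}) are recovered up to absolute factors. For the upper one, use (\ref{m2}) with $\delta=1/2$ and the inequality $\Psi(\bj)\ge(\bj/h)\Psi(h)$. For the lower one, suppose that a single ball of radius $64h$ contains $2^{\mathbf p}\geq2$ points that are $32h$-separated. Using them as $A$ gives $\Theta_1(16h)\ge\mathbf pV/\Psi(128h)$.
\end{remark}

Theorem \ref{T1} also applies to infinite dimensional targets, such as H\"older or Sobolev balls.

\begin{corollary}
Let $\alpha,\gamma>0$ and $\Psi(s)=s^\gamma$. If $\bH_h\asymp h^{-\alpha}$ as $h\to0$, then $\cE(h)\asymp h^{-\alpha-\gamma}$.
\end{corollary}

\begin{proof}
The upper bound follows from $\diam A>h$ and $w_h(A)\le\bH_h+\log_2(\diam E/h)$ for $A\in\cA_h$. For the lower bound, fix $k$ such that $\bH_{kh}\le\frac12\bH_{2h}$ for small $h$. Some ball of radius $kh$ then contains a $2h$-separated set $A$ with $\log_2\Card A\ge\frac12\bH_{2h}$. Hence $S_1(h)\ge\frac12\lfloor V(2kh)^{-\gamma}\rfloor\bH_{2h}$.
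\end{proof}

\begin{proposition}\label{opt}
Whatever constants are put in front of $h$ and $\Theta$, the upper bound in {\rm(\ref{m1})} fails for every $\kappa\ge1/2$, and the lower bound fails with $\Theta_\kappa$ in place of $\Theta_1$ for every $\kappa<1$. This is so even for finite spaces and convex gauges.
\end{proposition}

We prove all the upper estimates first, then the lower estimates and Proposition \ref{opt}.

\subsubsection{Upper estimates}
Since $\lfloor x\rfloor\ge x/2$ for $x\ge1$, the definition of $S_\kappa$ gives
\begin{equation}\label{key}
w_h(A)\le\frac{2\Psi(D)}V\,S_\kappa(h)\qquad\text{if }A\in\cA_h,\quad\kappa\diam A\le D,\quad\Psi(D)\le V.
\end{equation}
In each proof below, $Z$ is a maximal $\eta$-separated subset of $E$, so that $\log_2\Card Z\le\bH_{\eta/2}$. For a sequence $(z_i)$ in $Z$ we write
\[
\ell_i=\rho(z_{i-1},z_i),\qquad B_i=Z\cap\overline B(z_{i-1},\ell_i),\qquad\bc_i=\log_2\Card B_i+\log_2(2+\ell_i/\eta).
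\]

\begin{proof}[\bf Proof of the upper estimate in Theorem \ref{T1}]
Define $a,\eta>0$ by $2a+2\eta=h$ and $\kappa(2+4\eta/a)=1$. Then
\[
\frac\eta2=\frac{1-2\kappa}{4(1+2\kappa)}\,h\ge\frac{1-2\kappa}8\,h .
\]
Apply Lemma \ref{part} to $f\in\cF$ at level $a$. Pick $x_i\in f(I_i)$ and $z_i\in Z$ with $\rho(x_i,z_i)\le\eta$. As $\diam f(I_i)\le2a$, the step function equal to $z_i$ on $I_i$ is within $2a+\eta$ of $f$.

After merging neighboring intervals with equal values, only the indices with $z_{i-1}\ne z_i$ contribute to its cost. For these $\eta<\ell_i\le D_i+2\eta$. Hence $B_i\in\cA_{\eta/2}$ and, because $D_i>a$,
\[
\ell_i\le\diam B_i\le2D_i+4\eta\le D_i/\kappa .
\]
By (\ref{key}),
\[
\bc_i\le w_{\eta/2}(B_i)+1\le2w_{\eta/2}(B_i)\le\frac{4\Psi(D_i)}V\,S_\kappa(\eta/2).
\]
By (\ref{Di}) the total cost is at most $8S_\kappa(\eta/2)$. Lemma \ref{code} now gives $\cE(2a+2\eta)\le\bH_{\eta/2}+48S_\kappa(\eta/2)$.
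\end{proof}

\begin{proof}[\bf Proof of the upper estimates in Theorem \ref{T2}]
{\bf 1.} Put $\eta=\delta h/3$ and apply Lemma \ref{part} at level $h$. By (\ref{median}), there are $z_i\in Z$ and $x_i\in f(I_i)$ with
\[
\int_{I_i}\rho(f(t),z_i)\,dt\le(h+2\eta)|I_i|,\qquad\rho(x_i,z_i)\le h+2\eta .
\]
(If $I_i$ is a singleton, take $z_i$ within $\eta$ of the value of $f$.) If $\sum\bc_i\le Q$ for all $f\in\cF$, Lemma \ref{code} yields
\begin{equation}\label{Q}
\cE((1+\delta)h)\le\log_2\Card Z+6Q .
\end{equation}
Since $D_i>h$, we have $\ell_i\le4D_i$. Thus
\[
\diam B_i\le8D_i,\qquad\log_2(2+\ell_i/\eta)\le\log_2(14/\delta)+\log_2(D_i/h).
\]
By (\ref{dbl}), a subset of $Z$ of diameter at most $2h$ has at most $(24/\delta)^{\bd}$ points. This applies in particular to subsets of mean radius at most $h$.

{\bf 2.} For (i), put $s_i=2\Psi(D_i)S_1(h)/V$. Split $B_i$ into at most $32^{\bd}$ sets $B$ of diameter less than $D_i$. Each of them has either $\rad B\le h$ or, by (\ref{key}), $\cH_h(B|E)\le s_i$. Consequently
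\[
\log_2\Card B_i\le5\bd+\bd\log_2(24/\delta)+s_i .
\]
Also $1+\log_2(D_i/h)\le w_h(A_i)\le s_i$. Hence $\bc_i\le C\bd\log_2(1/\delta)\,s_i$, while $\sum s_i\le4S_1(h)$. Finally $\log_2\Card Z\le\bH_h+\bd\log_2(24/\delta)$ and $\bH_h\ge1$. The claim follows from (\ref{Q}).

{\bf 3.} For (ii), note that $D_i\ge\bj$. Split $B_i$ into at most $(32D_i/\bj)^{\bd}$ sets of diameter less than $\bj$. All of them have mean radius at most $h$, so
\[
\bc_i\le C\,\frac{D_i}\bj\Big(\bd\log_2\frac1\delta+\log_2\frac\bj h\Big).
\]
By convexity $\sum D_i/\bj\le\sum\Psi(D_i)/\Psi(\bj)\le2V/\Psi(\bj)$, and (\ref{Q}) gives (\ref{m2}).
\end{proof}

\begin{proof}[\bf Proof of the upper estimate in Theorem \ref{T3}]
Rescaling the values, we assume $h=1$ and $M\ge2$. Put $N=V/\Psi(\lambda_d)$. All constants depend only on $d$ and $K$. The nearest point projection onto $E$ is a contraction, so we may use centers with values in $\R^d$.

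If $\gamma$ is below a given constant, apply (\ref{m2}) with $\delta=1/(2\gamma)$ at the level $1/(1+\delta)$. This suffices by (\ref{jE}), since (\ref{reg}) gives $\Psi(\lambda_d/(1+\delta))\ge e^{-K}\Psi(\lambda_d)$. From now on $\gamma$ is large in terms of $d$ and $K$.

{\bf 1.} \emph{A chain of approximations.} Let $J=\lceil3\ln\gamma\rceil$ and $h_j=e^{(Kj-1)/\gamma}$ for $0\le j\le J$. The numbers $\lambda_dh_j$ lie in the range of (\ref{reg}). Integrating that condition, we get
\[
\frac12\le h_0\le1-\frac1{2\gamma},\qquad1\le h_J\le2,\qquad\frac V{\Psi(\lambda_dh_j)}\le e^{K-j}N .
\]
Fix $f\in\cF$. The diameter version of Lemma \ref{part} gives partitions $\mathcal P_j$, with at most $2e^{K-j}N$ cut points, such that $\diam f(I)\le\lambda_dh_j$ for $I\in\mathcal P_j$. By Jung's theorem there is $g_J:[0,1]\to E$, constant on the intervals of $\mathcal P_J$, with $|f-g_J|\le h_J$.

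For $j=J-1,\dots,0$ in turn, apply Lemma \ref{jung} on each interval of the common refinement of $\mathcal P_j,\dots,\mathcal P_J$. We obtain step functions $g_j$, constant on those intervals, with
\begin{equation}\label{chain}
|f-g_j|\le h_j,\qquad|g_j-g_{j+1}|\le d\,(h_{j+1}-h_j)\le C_1/\gamma .
\end{equation}

{\bf 2.} \emph{Coding $g_J$.} Let $\eta=1/(8\gamma)$ and round the values of $g_J$ to $Z$. The numbers $D_i$ attached to $\mathcal P_J$ exceed $\lambda_dh_J\geq1$, so $\ell_i\le D_i+2h_J+2\eta\le CD_i$. Comparison of volumes gives $\bc_i\le CD_i\log_2\gamma$ and $\log_2\Card Z\le C\log_2(\gamma M)$. By convexity,
\[
\sum D_i\le\lambda_dh_J\,\frac{2V}{\Psi(\lambda_dh_J)}\le CN\gamma^{-3}.
\]
By Lemma \ref{code}, $g_J$ is within $\bL^1$-distance $1/(4\gamma)$ of a set $\mathcal G$, independent of $f$, with
\begin{equation}\label{G}
\log_2\Card\mathcal G\le C\big(N\gamma^{-2}+\log_2(\gamma M)\big).
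\end{equation}

{\bf 3.} \emph{Passing to fixed grids.} For $j<J$, divide $[0,1]$ into $m_j=\lceil C_2Ne^{-j/2}\rceil$ equal cells. Put $\phi=f-g_0$, so that $|\phi|\le h_0\le1$, and let
\[
\|\phi\|_j=\sum_{I}\sum_{k=1}^d\Big|\int_I\phi_k\,dt\Big|,
\]
where $I$ runs over the cells of the $j$-th grid. The function $g_j-g_{j+1}$ is constant in the interior of all but $CNe^{-j}$ cells. The exceptional cells have total length at most $Ce^{-j/2}/C_2$. We fix $C_2$ so large that (\ref{chain}) gives
\begin{equation}\label{dual}
\int_0^1\phi\cdot(g_0-g_J)\,dt\le\frac{C_1}\gamma\sum_{j<J}\|\phi\|_j+\frac1{32\gamma}.
\end{equation}

{\bf 4.} \emph{A small set of corrections.} For $j<J$, put $b_j=\lfloor\alpha\gamma^\beta e^{-j/4}\rfloor$, where $\alpha\in(0,1)$ is a constant fixed below. Since $e^{-j/4}\ge\gamma^{-3/4}$, we have $b_j\ge1$ for large $\gamma$. Group the $dm_j$ pairs $(I,k)$ of the $j$-th grid into $\lceil dm_j/b_j\rceil$ ordered blocks of size at most $b_j$.

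Let $\omega$ be a random vector in $\{\pm1\}^{b_0}$ with symmetric, four-wise independent coordinates, which takes at most $(2b_0)^4$ values. The standard construction (cf.\ \cite{ABI}) applies a nontrivial additive character to the values of a random polynomial of degree at most $3$ over a field with $2^q\in[b_0,2b_0]$ elements.

Choose a value of $\omega$ and a sign $\sigma_B$ for each block $B$ of each grid. Define $\xi_j:[0,1]\to\{\pm1\}^d$ as follows: if $(I,k)$ is the $p$-th pair of the block $B$ of the $j$-th grid, the $k$-th coordinate of $\xi_j$ on $I$ is $\sigma_B\omega_p$. Let $\Xi$ be the set of all resulting functions
\[
\xi=\frac{C_1}\gamma\sum_{j<J}\sqrt{3b_j}\;\xi_j .
\]
This set does not depend on $f$. We have $|\xi|\le C\sqrt\alpha\,\gamma^{\beta/2-1}$, and we fix $\alpha$ so that $|\xi|\le\frac18\gamma^{\beta/2-1}$. Moreover,
\begin{equation}\label{Xi}
\log_2\Card\Xi\le4\log_2(2b_0)+\sum_{j<J}\Big\lceil\frac{dm_j}{b_j}\Big\rceil\le C\big(N\gamma^{-\beta}+\log_2\gamma\big).
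\end{equation}

For $Y=\sum_{p\le b_j}a_p\omega_p$ one has $\mathbb EY^2=\sum a_p^2$ and $\mathbb EY^4\le3(\mathbb EY^2)^2$. H\"older's inequality then gives
\[
\mathbb E|Y|\ge\Big(\frac13\sum a_p^2\Big)^{1/2}\ge\frac1{\sqrt{3b_j}}\sum|a_p| .
\]
Apply this in each block to the numbers $\int_I\phi_k\,dt$. For each $\omega$, choose the signs $\sigma_B$ so that every block contributes a nonnegative amount to $\int\phi\cdot\xi\,dt$. Averaging over $\omega$, we find $\xi\in\Xi$ with
\begin{equation}\label{corr}
\int_0^1\phi\cdot\xi\,dt\ge\frac{C_1}\gamma\sum_{j<J}\|\phi\|_j .
\end{equation}

{\bf 5.} \emph{The error.} Put $g=g_J+\xi$ and $v=g-g_0$, so that $f-g=\phi-v$. By (\ref{chain}), (\ref{dual}) and (\ref{corr}), for large $\gamma$,
\[
\int_0^1\phi\cdot v\,dt\ge-\frac1{32\gamma},\qquad|v|\le|\xi|+\frac{C_1J}\gamma\le\frac14\gamma^{\beta/2-1}.
\]
If $d=1$, both $|\phi|$ and $|v|$ are at most $h_0$. Expanding $(h_0\mp\phi)(h_0\pm v)\ge0$ gives
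\[
|\phi-v|\le h_0-\frac{\phi v}{h_0}.
\]
If $d\ge2$, we have $|v|^2\le1/(16\gamma)$ and use instead
\[
|\phi-v|\le\frac{h_0^2+|\phi-v|^2}{2h_0}\le h_0-\frac{\phi\cdot v}{h_0}+\frac{|v|^2}{2h_0}.
\]
In both cases $\|f-g\|_{\bL^1}\le h_0+\frac1{8\gamma}\le1-\frac3{8\gamma}$. By step 2, $f$ is at distance less than $1$ from $\mathcal G+\Xi$. The bounds (\ref{G}) and (\ref{Xi}) complete the proof.
\end{proof}

\subsubsection{Lower estimates}
A step function with $n$ jumps and values in a set of diameter $D$ has $\Psi$-total variation at most $n\Psi(D)$. We produce large families of such functions in two ways. The first is the Gilbert--Varshamov bound.

\begin{lemma}\label{GV}
For integers $m\ge2$ and $n\ge1$, there are at least $m^{n/6}$ words in $\{1,\dots,m\}^n$, any two of which differ in more than $n/4$ places.
\end{lemma}

\begin{proof}
Take a maximal such family. The Hamming balls of radius $n/4$ around its words cover all $m^n$ words, and each has cardinality
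\[
\sum_{k\le n/4}\binom nk(m-1)^k\le\big(4(m-1)\big)^{n/4}\Big(\frac54\Big)^n\le m^{n/2}\,m^{n/3}.\qedhere
\]
\end{proof}

\begin{lemma}\label{rand}
Let $X$ be a random point of a finite subset of $E$ of diameter $D>0$, and let $0<h<R$.

\noindent{\rm(a)} If $\theta>0$ and $\mathbb E\,e^{\theta(R-\rho(X,y))}\le1$ for all $y\in E$, then $\cE(h)\ge\theta(R-h)\,V/\Psi(D)$.

\noindent{\rm(b)} If $\mathbb E\,\rho(X,y)\ge R$ for all $y\in E$, then $\cE(h)\ge2(R-h)^2D^{-2}\,V/\Psi(D)$.
\end{lemma}

\begin{proof}
Place independent copies of $X$ on $n=\lfloor V/\Psi(D)\rfloor+1$ equal cells. This defines a random $f\in\cF$. For any $g\in\bL^1([0,1],E)$, independence and Jensen's inequality on each cell give $\mathbb E\,e^{\theta n(R-\rho_{\bL^1}(f,g))}\le1$. Every ball of radius $h$ thus has probability at most $e^{-\theta n(R-h)}$, which proves (a).

Hoeffding's lemma \cite{Ho} states that $\mathbb E\,e^{\theta(\mathbb EY-Y)}\le e^{\theta^2l^2/8}$ if $Y$ ranges in an interval of length $l$. For $Y=\rho(X,y)$ one can take $l=D$. Under the assumption of (b), part (a) therefore applies with $(R+h)/2$ in place of $R$ and $\theta=4(R-h)/D^2$.
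\end{proof}

\begin{proof}[\bf Proof of the lower estimate in Theorem \ref{T1}]
Put $a=16h$. Let $A\in\cA_a$ have diameter $D$, and suppose $n=\lfloor V/\Psi(D)\rfloor\ge1$. Divide $[0,1]$ into $n$ equal cells.

First use a maximal $a$-separated subset of $A$ as the alphabet in Lemma \ref{GV}, and place one letter on each cell. The resulting functions belong to $\cF$ and are $a/4$-separated. Hence $\cE(h)\ge\frac n6\cH_a(A|E)$.

Next choose two points of $A$ at distance $D$, and put $m=\lceil D/a\rceil$, so that $2\le m<2D/a$. Consider functions which start at the first point and alternate between the two, jumping once in each cell, at the midpoint of one of its $m$ equal parts. Lemma \ref{GV} gives at least $m^{n/6}$ of them with mutual distances greater than $\frac n4\cdot\frac D{nm}>2h$. Hence $\cE(h)\ge\frac n6\log_2(D/a)$.

Adding these bounds, and considering also the constant functions, we obtain
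\begin{equation}\label{low}
S_1(16h)\le12\,\cE(h),\qquad\bH_{16h}\le\cE(h).
\end{equation}
Their sum is the first inequality in (\ref{m1}).
\end{proof}

\begin{proof}[\bf Proof of the lower estimates in Theorem \ref{T2}]
Write $\cE_*=\cE((1-\delta)h)\ge\cE(h)$. For $A\in\cA_h$ of diameter $D$, Lemma \ref{rand}(b) gives
\begin{equation}\label{near}
\cE_*\ge2\delta^2\Big(\frac hD\Big)^2\frac V{\Psi(D)}.
\end{equation}
As $\cA_h\ne\emptyset$, this shows that $\cE_*>0$, and so $\cE_*\ge1$. If $D>32h$, then $A\in\cA_{16h}$, and (\ref{low}) gives
\begin{equation}\label{far}
\cE_*\ge\frac1{12}\Big\lfloor\frac V{\Psi(D)}\Big\rfloor w_{16h}(A),\qquad w_{16h}(A)\ge\log_2\frac D{8h}\ge\frac13\log_2\frac{2D}h .
\end{equation}

By (\ref{dbl}), a set of diameter at most $32h$ is covered by $2^{7\bd}$ balls of radius $h$. If $D\le32h$, we thus have $w_h(A)\le12\bd$ and use (\ref{near}). If $D>32h$, we have $w_h(A)\le w_{16h}(A)+7\bd+4\le12\bd\,w_{16h}(A)$ and use (\ref{far}). It follows that $S_1(h)\le C\bd\,\delta^{-2}\cE_*$. Also $\bH_h\le\bH_{16h}+7\bd\le8\bd\,\cE_*$. This proves (i).

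For (\ref{m3}), let $D$ tend to $\bj$. By continuity, eventually $\Psi(D)\le V$. Use (\ref{near}) when $D\le32h$ and (\ref{far}) otherwise.
\end{proof}

\begin{proof}[\bf Proof of the lower estimate in Theorem \ref{T3}]
Again let $h=1$ and $M\geq2$. Take $X$ as in (\ref{simplex}) with $R=1+1/\gamma\le2$. By (\ref{reg}), the diameter $D=\lambda_dR\le4$ satisfies $\Psi(D)\le e^K\Psi(\lambda_d)$. For $d=1$ the result follows from Lemma \ref{rand}(b).

Let $d\ge2$ and $U=X/R$. By symmetry, $\mathbb EU=0$ and $\mathbb E(y\cdot U)^2=|y|^2/d$. For $|y|\le1$,
\[
|X-y|-(X-y)\cdot U=\frac{|y|^2-(y\cdot U)^2}{|X-y|+(X-y)\cdot U}\ge\frac{|y|^2-(y\cdot U)^2}6,
\]
so $\mathbb E|X-y|-R\ge|y|^2/12$. The left side of this last inequality is convex in $y$ and vanishes at $0$. Hence, for every $y$, it is at least $\tau^2/12$, where $\tau=\min\{|y|,1\}$.

The variable $|X-y|$ ranges in an interval of length at most $\min\{2|y|,D\}\le4\tau$. Hoeffding's lemma gives
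\[
\mathbb E\,e^{\theta(R-|X-y|)}\le\exp\big(-\theta\tau^2/12+2\theta^2\tau^2\big)=1\qquad\text{for }\theta=1/24 .
\]
Lemma \ref{rand}(a) now yields $\cE(1)\ge e^{-K}V/(24\gamma\Psi(\lambda_d))$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{opt}]
For $\kappa<1$, take two points at distance $1$, $\Psi(s)=s$ and $V=\kappa$. Then $\cF$ consists of two constants, while $\Theta_\kappa(h)\to\infty$ as $h\to0$.

For the upper bound it suffices, given $0<c<1$ and $C>0$, to find an example with $\cE(1/4)>C\,\Theta_{1/2}(c)$. On $\{1,\dots,m\}\times\{1,\dots,N\}$, let distinct points have distance $\rho_0=2$ if their first coordinates agree, and $\rho_0=1$ otherwise. On $E=\{1,\dots,m\}\times\{1,\dots,N\}^m$, put $\pi(i,a)=(i,a_i)$ and use the metric
\[
\rho\big((i,a),(k,b)\big)=\rho_0\big(\pi(i,a),\pi(k,b)\big)+c\,\mathbf 1_{\{a\ne b\}}.
\]
Let $V=m$ and $\Psi(s)=s+(2m/c)\max\{s-1,0\}$.

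For each word $a$, the function equal to $(i,a)$ on the $i$-th of $m$ equal cells belongs to $\cF$, since its values are at mutual distance $1$. Lemma \ref{GV} gives $\cE(1/4)\ge\frac m6\log_2N$.

The fibers of $\pi$ have diameter at most $c$, so $\bH_c\le\log_2(mN)$. If $A$ meets two fibers with the same first coordinate, then $\diam A=2+c$ and $\Psi(\frac12\diam A)>V$, so $A$ contributes nothing to $S_{1/2}(c)$. Every other $A$ meets at most $m$ fibers. Hence
\[
\Theta_{1/2}(c)\le\log_2(mN)+\frac{2m}c\log_2\frac{3m}c .
\]
Choose $m\geq2$ with $m>6C$, and then $N$ large.
\end{proof}

\subsection{An application to scalar conservation laws}
Consider $u_t+F(u)_x=0$ with a smooth flux $F$ for which $\{F''\ne0\}$ is dense. Let $S_T(\mathcal U_{[L,M]})$ be the set of entropy solutions at time $T>0$ whose data are supported in $[-L,L]$ and bounded by $M$. Let $\mathfrak d(s)$ be the least uniform distance from $F$ to an affine function on a subinterval of $[-M,M]$ of length $s$. Let $\Phi$ be the convex envelope of $\mathfrak d$, and consider the convex gauge $\Psi(s)=s\,\Phi(s/2)$.

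By \cite[Theorem 1]{Ma} and \cite[Lemmas 3.5 and 3.6]{CDN}, these solutions are bounded by $M$ and supported in $[-L_T,L_T]$, where $L_T=L+T\max_{[-M,M]}|F'|$. Their $\Psi$-total variation is at most $\Gamma(1+1/T)$, with $\Gamma$ depending only on $L$, $M$ and $F$.

\begin{corollary}
For $0<\ve\le ML_T$ and $0<\delta\le1/2$, with an absolute constant $C$,
\[
\cH_\ve\Big(S_T(\mathcal U_{[L,M]})\,\Big|\,\bL^1(\R)\Big)\le C\log_2\frac1\delta\cdot\frac{\Gamma\,(1+1/T)}{\Psi\big((1-\delta)\ve/L_T\big)}+\log_2\frac{CML_T}{\delta\ve}.
\]
\end{corollary}

\begin{proof}
Apply (\ref{m2}) with $E=[-M,M]$ and $(1+\delta)h=\ve/(2L_T)$. By (\ref{jE}), $\bj(h)=2h\ge(1-\delta)\ve/L_T$.
\end{proof}

\begin{remark}\rm
In \cite[Theorem 3.7]{CDN} the argument of $\Psi$ is $\ve/(4L_T)$. If $\ln\Psi(s)\sim-1/s$, the new bound is therefore essentially the fourth root of the earlier one. The solution set can be much smaller than the class of functions that contains it. The question raised in \cite{CDN} of its exact entropy for a general flux is not settled here.
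\end{remark}

\begin{thebibliography}{99}
\bibitem{ABI} N. Alon, L. Babai and A. Itai, A fast and simple randomized parallel algorithm for the maximal independent set problem, \emph{J. Algorithms} 7 (1986), 567--583.
\bibitem{AGN} F. Ancona, O. Glass and K. T. Nguyen, On Kolmogorov entropy compactness estimates for scalar conservation laws without uniform convexity, arXiv:1806.07758.
\bibitem{BKP} P. L. Bartlett, S. R. Kulkarni and S. E. Posner, Covering numbers for real-valued function classes, \emph{IEEE Trans. Inform. Theory} 43 (1997), 1721--1724.
\bibitem{Be} B. Berger, The fourth moment method, \emph{SIAM J. Comput.} 26 (1997), 1188--1207.
\bibitem{BS} M. Sh. Birman and M. Z. Solomjak, Piecewise polynomial approximations of functions of the classes $W_p^\alpha$, \emph{Mat. Sb.} 73 (1967), 331--355.
\bibitem{CDN} R. Capuani, P. Dutta and K. T. Nguyen, Metric entropy for functions of bounded total generalized variation, arXiv:1912.00219.
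\bibitem{Cl} G. F. Clements, Entropies of sets of functions of bounded variation, \emph{Canad. J. Math.} 15 (1963), 422--432.
\bibitem{DG} C. De Lellis and F. Golse, A quantitative compactness estimate for scalar conservation laws, \emph{Comm. Pure Appl. Math.} 58 (2005), 989--998.
\bibitem{DN} P. Dutta and K. T. Nguyen, Covering numbers for bounded variation functions, arXiv:1805.09883.
\bibitem{FMN} Y. Filmus, S. Moran and E. Nesterova, Optimal reconstruction from linear queries, arXiv:2605.19625.
\bibitem{Gr} O. Gross, The rendezvous value of a metric space, in \emph{Advances in Game Theory}, Princeton Univ. Press, 1964, 49--53.
\bibitem{Ho} W. Hoeffding, Probability inequalities for sums of bounded random variables, \emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.
\bibitem{Ju} H. Jung, \"Uber die kleinste Kugel, die eine r\"aumliche Figur einschliesst, \emph{J. Reine Angew. Math.} 123 (1901), 241--257.
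\bibitem{KT} A. N. Kolmogorov and V. M. Tikhomirov, $\ve$-entropy and $\ve$-capacity of sets in function spaces, \emph{Uspekhi Mat. Nauk} 14 (1959), no.~2, 3--86.
\bibitem{LPRT} A. E. Litvak, A. Pajor, M. Rudelson and N. Tomczak-Jaegermann, Smallest singular value of random matrices and geometry of random polytopes, \emph{Adv. Math.} 195 (2005), 491--523.
\bibitem{Ma} E. Marconi, Regularity estimates for scalar conservation laws in one space dimension, arXiv:1708.07687.
\bibitem{Sh} C. E. Shannon, Coding theorems for a discrete source with a fidelity criterion, \emph{IRE Nat. Conv. Rec.} 7 (1959), part 4, 142--163.
\end{thebibliography}
\end{document}
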